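\documentclass[12pt]{amsart}

\def\bR{\mathbf{R}}
\def\bT{\mathbf{T}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\Om{\Omega}
\def\G{\Gamma}
\def\Si{\Sigma}
\def\d{\partial}
\def\eps{\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{aligned}}
\newcommand{\ea}{\end{aligned}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Inviscid Limit and Number of Scales]{The Inviscid Limit with Wall Friction\\ Cannot Fail on Finitely Many Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether Navier-Stokes flows in a smooth domain converge to Euler flows when the slip coefficient stays bounded below, or when the fluid sticks to the wall. We do not decide this question, but we prove three results on the length scales that a counterexample must contain. First, for every Leray solution and every slip coefficient, the distance to the Euler flow is controlled by a single band of tangential frequencies of the normal velocity, in a layer whose thickness can be chosen freely. Next, if this component involves at most $n$ scales, which may depend arbitrarily on the viscosity $\nu$, then convergence holds in energy at the rate $\nu^{1/(4^n+1)}$. A counterexample therefore needs at least $\log_4\log(1/\nu)-O(1)$ separated scales, and flows with tangential period $o(\sqrt\nu)$ converge without any condition. Finally, we show that the rate is optimal, uniformly in $n$, among vector fields that satisfy the energy inequality and the averaged momentum equation. The proofs combine Kato's corrector with the multi-wavenumber structure found by Busse in the theory of turbulent transport.
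\end{abstract}

\keywords{Navier-Stokes equations; Euler equations; Inviscid limit; Slip coefficient; Kato's criterion; Reynolds stress; Dissipative solutions}

\subjclass{35Q30; (76D05, 76D10, 76F40)}

\maketitle

\section{Introduction}

C. Bardos, F. Golse and L. Paillard \cite{BGP} proved that Leray solutions of the Navier-Stokes equations with Navier's boundary condition converge to dissipative solutions of the Euler equations if the slip coefficient $\lambda$ vanishes with the viscosity $\nu$. They obtained the analogous statement for the Boltzmann equation with a small accommodation parameter, and asked whether the condition $\lambda\to0$ can be relaxed. For $\lambda$ bounded below, and in particular for the Dirichlet condition $\lambda=\infty$, one meets the classical problem of the inviscid limit with boundary.

This problem is open. Convergence is known for short times under analyticity assumptions \cite{SC,Mae}, and for flows with special symmetries \cite{LMN,MT}, whereas Prandtl layers can be unstable \cite{GN}. For general Leray solutions, T. Kato \cite{Kato} showed that convergence is equivalent to the vanishing of the dissipation in a layer of thickness $O(\nu)$. His criterion was refined in \cite{TW,Wang,Kel}. In particular, X. Wang \cite{Wang} proved that only tangential derivatives matter, so that no anomaly can occur unless tangential wavelengths of order $\nu$ are excited; see also \cite{ChW}. Other sufficient conditions require the normal velocity to be uniformly continuous at the wall \cite{CEIV,DN,BTW}. The best unconditional estimate, due to A. Vasseur and J. Yang \cite{VY1,VY2}, bounds the limiting distance to the Euler flow by a quantity of order one. Recent contributions include a numerical study of planar flows \cite{CB}, and a boundary-induced dissipation anomaly for a hydrostatic model \cite{BBT}.

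These criteria leave room for a simple counterexample: a layer of eddies of size $\nu$ and speed of order one, below a hierarchy of finitely many larger layers. The variational theory of turbulent transport suggests that this cannot happen. L. Howard \cite{How} and F. Busse \cite{Bus1,Bus2} maximized the flux of heat or momentum under the constraints given by the averaged equations. They found by asymptotic analysis that fields with $n$ horizontal wavenumbers miss the optimal scaling, later obtained by the background method \cite{DC}, by a power of the Reynolds number with exponent $4^{-n}$. Branching flows based on the same idea were studied rigorously by C. Doering and I. Tobasco \cite{DT}.

We turn this observation into a theorem on the inviscid limit. It holds for all Leray solutions, in every smooth bounded domain, and uniformly in $\lambda\in[0,\infty]$. At distance $h$ from the wall, momentum can be carried only by tangential wavelengths between $\sqrt{\nu h}$ and $h^2/\nu$. If this band is empty for a single $h$ with $\nu\ll h\ll1$, the inviscid limit holds, whatever happens in Kato's layer. The idea of a hierarchy of wavenumbers and the exponent $4$ are due to Howard and Busse, and the corrector is Kato's. To our knowledge, the resulting criterion and convergence rates are new. They fall short of solving the inviscid limit problem, since we cannot exclude flows with an unbounded number of scales.

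The paper is organized in the following way. Section \ref{S-Energy} reduces the problem to an estimate on the Reynolds stress in a layer of arbitrary thickness. Section \ref{S-Band} localizes this stress in frequency, which gives the main inequality, Theorem \ref{T-Main}. Section \ref{S-Limit} draws the consequences for the inviscid limit: see Theorems \ref{T-Crit}, \ref{T-n} and \ref{T-Per}. Section \ref{S-Opt} is devoted to the optimality of the exponents, stated as Theorem \ref{T-Opt}.

\section{The Relative Energy Inequality\\ with an Arbitrary Slip Coefficient}\label{S-Energy}

Let $N=2$ or $3$, and let $\Om$ be either a bounded domain of $\bR^N$ with $C^\infty$ boundary, or the channel $\bT^{N-1}\times(0,1)$, where $\bT=\bR/2\pi\mathbf Z$. We write $\G=\d\Om$, and $n_x$ for the outward unit normal. Set $\Si(u)=\nabla u+(\nabla u)^T$. For $0<\nu\le1$ and $\lambda\in[0,\infty]$, consider
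\be\label{NS}
\left\{\ba
&\d_tu+\Div(u\otimes u)+\nabla p=\nu\Delta u\,,\qquad\Div u=0\,,\\
&u\cdot n_x=0\,,\qquad\nu(\Si(u)n_x)_{\mathrm{tan}}+\lambda u=0\quad\hbox{on }\G\,,
\ea\right.
\ee
on a fixed time interval $[0,T]$. The case $\lambda=\infty$ means that $u=0$ on $\G$, and all boundary integrals with a factor $\lambda$ are then omitted.

Denote by $\cH$ the space of divergence-free fields in $L^2(\Om)$ that are tangent to $\G$. A \emph{test field} is a $C^\infty$ field on $[0,T]\times\overline\Om$ that is divergence-free and tangent to $\G$. Norms without a subscript are those of $L^2(\Om)$.

\begin{Def}
A Leray solution of (\ref{NS}) is a weakly continuous map $u:[0,T]\to\cH$ that belongs to $L^2(0,T;H^1(\Om))$, vanishes on $\G$ if $\lambda=\infty$, and has the following two properties for each $t\in[0,T]$. For each test field $\varphi$, vanishing on $\G$ if $\lambda=\infty$,
\be\label{Weak}
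\ba
\Big[\int_\Om u\cdot\varphi\Big]_0^t=&\int_0^t\!\!\int_\Om\big(u\cdot\d_t\varphi+u\otimes u:\nabla\varphi-\tfrac\nu2\Si(u):\Si(\varphi)\big)\\
&-\lambda\int_0^t\!\!\int_\G u\cdot\varphi\,.
\ea
\ee
Moreover $\tfrac12\|u(t)\|^2+\cD(t)\le\tfrac12\|u(0)\|^2$, where
$$
\cD(t):=\int_0^td(s)\,ds\,,\qquad d:=\tfrac\nu2\|\Si(u)\|^2+\lambda\|u\|^2_{L^2(\G)}\,.
$$
\end{Def}

Such solutions exist for all initial data in $\cH$: see \cite{IS} and the references in \cite{BGP}.

Given a test field $w$, put $E(w)=\d_tw+w\cdot\nabla w$ and
$$
\cE(t):=\tfrac12\|u(t)-w(t)\|^2\,.
$$
The work of the viscous and friction forces against $w$ is
$$
\cF(t):=\int_0^t\!\!\int_\Om(u\cdot\d_tw+u\otimes u:\nabla w)-\Big[\int_\Om u\cdot w\Big]_0^t\,.
$$
Expand the square in $\cE$, and use the energy inequality together with $\int_\Om u\cdot\nabla|w|^2=0$. This gives
\be\label{Rel}
\ba
\cE(t)+\cD(t)\le\cE(0)+\cF(t)&-\int_0^t\!\!\int_\Om(u-w)^{\otimes2}:\nabla w\\
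&-\int_0^t\!\!\int_\Om E(w)\cdot(u-w)\,.
\ea
\ee
Without $\cF$, Gronwall's lemma would yield the inequality in the next definition.

\begin{Def}[P.-L. Lions \cite{Lions}]
A weakly continuous map $u:[0,T]\to\cH$ is a dissipative solution of the Euler equations if, for each test field $w$ and each $t\in[0,T]$,
$$
\cE(t)\le e^{S(t)}\cE(0)-\int_0^te^{S(t)-S(s)}\int_\Om E(w)\cdot(u-w)\,dxds\,,
$$
where $S(t)=\int_0^t\sup_{x\in\Om,\,|e|=1}(-\Si(w):e\otimes e)_+\,ds$.
\end{Def}

Everything therefore depends on $\cF$. To estimate it, let $y(x)$ be the distance from $x$ to $\G$, and let $\Om_h=\{x\in\Om\,|\,y(x)<h\}$. Fix $h_\Om\in(0,1]$ so small that $(\xi,y)\mapsto\xi-yn_\xi$ is a diffeomorphism from $\G\times[0,h_\Om]$ onto $\overline{\Om_{h_\Om}}$. In these coordinates $dx=J(\xi,y)\,dS(\xi)dy$, with $J$ smooth and positive. Set
$$
W(t,x):=w(t,\xi(x))\,,\qquad f:=u\cdot W\,,\qquad V:=J\,u\cdot\nabla y\,.
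$$
Thus $V$ is the normal velocity, weighted by the area element. Fix $\theta\in C_c^\infty([0,1))$ such that $\theta(s)=s$ near $s=0$. The averaged \emph{Reynolds stress} in the layer $\Om_h$ is
\be\label{Rey}
\cR_h:=\frac1h\int_0^h\theta''\Big(\frac yh\Big)\int_\G fV\,dS\,dy\,.
\ee

Until the end of section \ref{S-Limit}, $C$ denotes constants that depend only on $\Om$, $T$ and $w$, unless otherwise stated.

\begin{Prop}\label{P-Work}
Let $K\ge1$ and $\nu\le h\le h_\Om$. If $\lambda\le\nu/h$, then
\be\label{WorkSmall}
|\cF(t)|\le\frac{\cD(t)}K+CK\frac\nu h\,.
\ee
For every $\lambda\in[0,\infty]$, one has
\be\label{WorkAll}
\Big|\cF(t)-\int_0^t\cR_h\,ds\Big|\le\frac{\cD(t)}K+CK\frac\nu h+C\cL_h(t)\,,
\ee
where
$$
\cL_h(t):=h+\int_0^t\|u\|^2_{L^2(\Om_h)}ds+\|u(t)\|_{L^1(\Om_h)}+\|u(0)\|_{L^1(\Om_h)}\,.
$$
\end{Prop}

\begin{proof}
If $\lambda\le\nu/h$, take $\varphi=w$ in (\ref{Weak}), as in \cite{BGP}. By the Cauchy-Schwarz inequality,
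$$
|\cF(t)|\le\int_0^t\sqrt d\,\Big(\tfrac\nu2\|\Si(w)\|^2+\lambda\|w\|_{L^2(\G)}^2\Big)^{1/2}ds\le C\int_0^t\sqrt{d\,\nu/h}\,ds\,,
$$
and (\ref{WorkSmall}) follows.

For (\ref{WorkAll}) we use Kato's corrector \cite{Kato}, in the form
$$
z_i:=\sum_j\d_j\Big(h\theta\Big(\frac yh\Big)(W_i\d_jy-W_j\d_iy)\Big)\,.
$$
Being the divergence of a skew-symmetric tensor, $z$ is divergence-free. Since $|\nabla y|=1$ and $W\cdot\nabla y=0$, one has
$$
z=\theta'(y/h)W+h\theta(y/h)Z\,,
$$
where $Z$ is smooth and independent of $h$. Hence $z$ is supported in $\overline{\Om_h}$ and equals $w$ on $\G$. Furthermore $|z|+|\d_tz|\le C$, and
$$
\Big|u\otimes u:\nabla z-\frac1h\theta''\Big(\frac yh\Big)(u\cdot W)(u\cdot\nabla y)\Big|\le C|u|^2\,.
$$
Taking $\varphi=w-z$ in (\ref{Weak}) gives
$$
\cF(t)=\int_0^t\!\!\int_\Om\big(\tfrac\nu2\Si(u):\Si(w-z)+u\cdot\d_tz+u\otimes u:\nabla z\big)-\Big[\int_\Om u\cdot z\Big]_0^t\,.
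$$
Since $\|\Si(w-z)\|^2\le C/h$, the first term is at most $\cD(t)/K+CK\nu/h$ in absolute value. The other terms add up to $\int_0^t\cR_h\,ds$, with an error bounded by $C\cL_h(t)$.
\end{proof}

\section{Frequency Localization of the Reynolds Stress}\label{S-Band}

\subsection{Three frequency ranges}

For $I\subset\bR_+$, let $\Pi_I=\mathbf 1_I(\sqrt{-\Delta_\G})$ be the spectral projection of $L^2(\G)$ on the tangential frequencies in $I$. It acts on functions of $(\xi,y)$ at fixed $y$. The integrand in (\ref{Rey}) is a product of two scalar functions. These projections therefore split it exactly, with no commutator, even if $\G$ is curved.

\begin{Lem}\label{L-Three}
For $0<k\le k'$, for $0<h\le h_\Om$ and for a.e. $t$,
$$
\ba
|\cR_h|\le\;&Ck\|u\|^2_{L^2(\Om_h)}+\frac{C}{hk'^2}\|u\|^2_{H^1(\Om)}\\
&+\frac Ch\|u\|_{L^2(\Om_h)}\|\Pi_{[k,k']}V\|_{L^2(\G\times(0,h))}\,.
\ea
$$
\end{Lem}

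\begin{proof}
Write $V=\Pi_{[0,k)}V+\Pi_{[k,k']}V+\Pi_{(k',\infty)}V$ in (\ref{Rey}). The middle part is estimated by the Cauchy-Schwarz inequality, since $|f|\le C|u|$.

Low frequencies are controlled by incompressibility. Let $g\in C^\infty(\G)$ and $y\in(0,h)$, and apply Green's formula in $\Om_y$ to the field $g(\xi(x))u(x)$. Since $u$ is divergence-free and tangent to $\G$,
$$
\Big|\int_\G V(\xi,y)g(\xi)\,dS\Big|=\Big|\int_{\Om_y}u\cdot\nabla(g\circ\xi)\,dx\Big|\le C\sqrt h\,\|u\|_{L^2(\Om_h)}\|\nabla_\G g\|_{L^2(\G)}\,.
$$
Choose $g=\Pi_{[0,k)}f(\cdot,y)$, for which $\|\nabla_\G g\|_{L^2(\G)}\le k\|f(\cdot,y)\|_{L^2(\G)}$. As
$$
\int_0^h\|f(\cdot,y)\|_{L^2(\G)}\,dy\le C\sqrt h\,\|u\|_{L^2(\Om_h)}\,,
$$
the low frequencies contribute at most $Ck\|u\|^2_{L^2(\Om_h)}$.

For high frequencies, the spectral theorem gives
$$
\Big|\int_\G f\,\Pi_{(k',\infty)}V\,dS\Big|\le k'^{-2}\|\nabla_\G f\|_{L^2(\G)}\|\nabla_\G V\|_{L^2(\G)}\,.
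$$
It remains to observe that $|\nabla_\G f|+|\nabla_\G V|\le C(|\nabla u|+|u|)$, and to integrate in $y$.
\end{proof}

\subsection{The active band}

We now choose $k$ and $k'$ so that the first two terms in Lemma \ref{L-Three} are a small fraction of the dissipation. Set $d^*=d+\nu\|u\|^2$. Korn's inequality gives
\be\label{Korn}
\nu\|u\|^2_{H^1(\Om)}\le Cd^*\,.
\ee
Integration along the normals gives
$$
\|u\|^2_{L^2(\Om_h)}\le Ch^2\|\nabla u\|^2+Ch\|u\|^2_{L^2(\G)}\,,
$$
and consequently
\be\label{Poinc}
\|u\|^2_{L^2(\Om_h)}\le C\frac{h^2}\nu d^*\qquad\hbox{whenever }\lambda\ge\nu/h\,.
\ee

\begin{Def}
For $K\ge1$ and $\nu\le h\le h_\Om$, the active band at distance $h$, and its normalized energy, are
$$
I_K(h):=\Big[\frac{\nu}{Kh^2},\frac K{\sqrt{\nu h}}\Big]\,,\qquad
\cA_K(h):=\frac1\nu\int_0^T\!\!\int_0^h\|\Pi_{I_K(h)}V\|^2_{L^2(\G)}\,dy\,dt\,.
$$
\end{Def}

Apply Lemma \ref{L-Three} with $[k,k']=I_K(h)$. By (\ref{Korn}), (\ref{Poinc}) and Young's inequality,
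\be\label{ReyBound}
\int_0^t|\cR_h|\,ds\le\frac CK\int_0^td^*\,ds+CK\cA_K(h)\qquad\hbox{whenever }\lambda\ge\nu/h\,.
\ee
When $\lambda\le\nu/h$, we use (\ref{WorkSmall}) instead. Thus, for every $\lambda\in[0,\infty]$,
\be\label{WorkFinal}
|\cF(t)|\le\frac CK\int_0^td^*\,ds+CK\Big(\frac\nu h+\cA_K(h)\Big)+C\cL_h(t)\,.
\ee

\subsection{The main inequality}

By a \emph{smooth Euler flow} we mean a test field $w$ such that $E(w)$ is a gradient. For such a flow, set
$$
\Delta(u,w):=\sup_{0\le t\le T}\cE(t)+\cD(T)\,.
$$
The energy inequality alone gives the trivial bound
\be\label{Triv}
\Delta(u,w)\le C(\cE(0)+1)\,.
\ee

\begin{Thm}\label{T-Main}
Let $w$ be a smooth Euler flow on $[0,T]$. There exist constants $K\ge1/h_\Om$ and $C$, depending only on $\Om$, $T$ and $w$, with the following property. For all $\nu$ and $\lambda$, every Leray solution of (\ref{NS}) satisfies
\be\label{Main}
\Delta(u,w)\le C\Big(\cE(0)+h+\frac\nu h+\cA_K(h)\Big)\qquad\hbox{for all }h\in[\nu,h_\Om]\,.
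\ee
\end{Thm}

\begin{proof}
The last integral in (\ref{Rel}) vanishes, because $u-w\in\cH$. The preceding one is bounded by $C\int_0^t\cE\,ds$. Since $w$ is bounded,
$$
\|u\|^2_{L^2(\Om_h)}\le4\cE+Ch\,,\quad\|u\|_{L^1(\Om_h)}\le C\sqrt{h\cE}+Ch\,,\quad\nu\|u\|^2\le4\cE+Ch\,.
$$
Inserting (\ref{WorkFinal}) in (\ref{Rel}) and using Young's inequality, we find
$$
\ba
\cE(t)+\cD(t)\le\;&\tfrac12\cE(t)+\frac{C_1}K\cD(t)+C\Big(\cE(0)+h+\int_0^t\cE\,ds\Big)\\
&+CK\Big(\frac\nu h+\cA_K(h)\Big)\,,
\ea
$$
where $C_1$ and $C$ are independent of $K$. Fix $K=\max(2C_1,1/h_\Om)$. The first two terms on the right are absorbed by the left hand side, and Gronwall's lemma gives (\ref{Main}).
\end{proof}

Let us comment on this inequality. The choice $h=\nu^{1/2}$ produces the term $h+\nu/h=2\sqrt\nu$, which is the energy of a Prandtl layer. Any other choice with $\nu\ll h\ll1$ still produces a vanishing term, and this freedom is what we shall exploit.

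If the normal velocity has no wavelength between $\ell$ and $K^5\ell^4/\nu^3$, where wavelength means inverse frequency, one can take $h=K^2\ell^2/\nu$. Then $\cA_K(h)=0$, and
$$
\Delta(u,w)\le C\Big(\cE(0)+\frac{\ell^2}\nu+\frac{\nu^2}{\ell^2}\Big)\,.
$$
(If $h\notin[\nu,h_\Om]$, this follows from (\ref{Triv}).) Hence one spectral gap $[\ell,L]$, with $\nu\ll\ell\ll\sqrt\nu$ and $L/\nu\ge K^5(\ell/\nu)^4$, is enough for the inviscid limit. Nothing is assumed on wavelengths of order $\nu$.

Theorem \ref{T-Main} also contains a criterion of Wang's type \cite{Wang}. Indeed
$$
\cA_K(h)\le K^2\Big(\frac h\nu\Big)^4\,\nu\int_0^T\!\!\int_0^h\|\nabla_\G V\|^2_{L^2(\G)}\,dy\,dt\,.
$$
If the last factor, including $\nu$, tends to $0$ in some layer thicker than $\nu$ by an unbounded ratio, it suffices to let $h/\nu\to\infty$ slowly enough.

\section{Convergence to the Incompressible Euler Equations}\label{S-Limit}

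In this section $(u_\nu)$ is a family of Leray solutions, with arbitrary slip coefficients $\lambda(\nu)\in[0,\infty]$. We omit the subscript $\nu$ in $V$, $\cA_K$ and $\cE$.

\subsection{A criterion on one frequency band}

We first allow initial data of finite energy only, as in \cite{BGP}.

\begin{Thm}\label{T-Crit}
Assume that $u_\nu(0)\to u^{in}$ in $L^2(\Om)$ as $\nu\to0$. Suppose that there exists $h=h(\nu)$, with $h/\nu\to\infty$, for which one of the following conditions holds.

\smallskip
\noindent
a) One has $h=o(\sqrt\nu)$, and $\cA_K(h)\to0$ for each $K\ge1$.

\noindent
b) One has $h\to0$ and $\int_0^T\|u_\nu\|^2_{L^2(\Om_h)}dt=O(h)$, and for each $K\ge1$,
$$
\frac1h\int_0^T\!\!\int_0^h\big\|\Pi_{[1/(Kh),\,K/\sqrt{\nu h}]}V\big\|^2_{L^2(\G)}\,dy\,dt\to0\,.
$$

\noindent
Then $(u_\nu)$ is relatively compact for weak $L^2$ convergence, uniformly in time, and its limit points as $\nu\to0$ are dissipative solutions of the Euler equations.

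If there is a smooth Euler flow $w$ with $w(0)=u^{in}$, then the existence of some $h$ satisfying a) is necessary and sufficient for $u_\nu\to w$ in $L^\infty(0,T;L^2(\Om))$.
\end{Thm}

\begin{proof}
In this proof, constants may also depend on $\sup_\nu\|u_\nu(0)\|$, so that $\int_0^Td^*dt\le C$. Apply (\ref{Weak}) to time-independent divergence-free fields with compact support in $\Om$. These are dense in $\cH$, and Ascoli's theorem gives the compactness.

Fix a test field $w$. We claim that $\sup_t|\cF(t)|\to0$.

Under assumption a), the values of $\nu$ for which $\lambda\le\nu/h$ are handled by (\ref{WorkSmall}). For the other values, (\ref{Poinc}) gives
$$
\cL_h(t)\le C\sqrt h+Ch^2/\nu\to0\,.
$$
By (\ref{WorkFinal}), we get $\varlimsup_{\nu\to0}\sup_t|\cF(t)|\le C/K$ in both cases, and $K$ is arbitrary.

Under assumption b), one has again $\cL_h(t)\le C\sqrt h$. Apply Lemma \ref{L-Three} with $k=1/(Kh)$ and $k'=K/\sqrt{\nu h}$. After integration in time, its first term is $O(1/K)$. Its second term is $O(1/K^2)$ by (\ref{Korn}), and its third term tends to $0$ by the Cauchy-Schwarz inequality. The claim follows from (\ref{WorkAll}).

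Now apply Gronwall's lemma to (\ref{Rel}), and let $\nu\to0$. The initial data converge strongly, the term containing $E(w)$ is affine in $u_\nu$, and $\cE(t)$ is weakly lower semicontinuous. Hence every limit point is a dissipative solution.

Suppose finally that $w$ is a smooth Euler flow with $w(0)=u^{in}$. Condition a) is sufficient for strong convergence, by Theorem \ref{T-Main}. Conversely, assume strong convergence. Since $\|w(t)\|$ is constant, the energy inequality shows that $\delta_\nu:=\nu+\int_0^Td^*dt\to0$. As $V$ vanishes for $y=0$, the Poincar\'e inequality and (\ref{Korn}) give
$$
\cA_K(h)\le\frac{Ch^2}\nu\int_0^T\|u_\nu\|^2_{H^1(\Om)}dt\le C\Big(\frac h\nu\Big)^2\delta_\nu\,.
$$
Thus a) holds with $h=\nu\delta_\nu^{-1/4}\le\nu^{3/4}$.
\end{proof}

Condition b) concerns flows whose mean energy density stays bounded in the layer. For those, only the wavelengths between the Taylor scale $\sqrt{\nu h}$ and the distance $h$ to the wall play a role.

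\subsection{Flows with finitely many scales}

From now on $w$ is a smooth Euler flow, and $K$ is the constant in Theorem \ref{T-Main}. Set
$$
\gamma_n:=\frac1{4^n+1}\,,\qquad n\ge0\,.
$$

\begin{Thm}\label{T-n}
Let $M\ge1$, and let $\mathcal S$ be the union of $n$ intervals of the form $[a,Ma]$ with $a>0$. Then every Leray solution of (\ref{NS}) satisfies
$$
\Delta(u,w)\le C\Big(\cE(0)+M^{2/3}\nu^{\gamma_n}+\frac1\nu\int_0^T\!\!\int_0^{h_*}\|\Pi_{(0,\infty)\setminus\mathcal S}V\|^2_{L^2(\G)}\,dy\,dt\Big)\,,
$$
where $h_*=\min(h_\Om,\nu^{\gamma_n})$. The constant $C$ is independent of $\nu$, $\lambda$, $n$, $M$ and $\mathcal S$.
\end{Thm}

\begin{proof}
Put $G=(2MK^2)^{2/3}$, and for $B\ge G$ define
\be\label{Heights}
h_j:=\nu B^{4^j}/G\,,\qquad j\ge0\,.
\ee
Then $h_j\ge\nu$ and $h_{j+1}/\nu=G^3(h_j/\nu)^4$, so that
\be\label{Sep}
\frac{\min I_K(h_j)}{\max I_K(h_{j+1})}=\frac{\sqrt{h_{j+1}/\nu}}{K^2(h_j/\nu)^2}=2M\,.
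\ee
Hence an interval $[a,Ma]$ meets at most one of the bands $I_K(h_j)$.

If $\nu^{-\gamma_n}<G$, the theorem follows from (\ref{Triv}). Otherwise take $B=\nu^{-\gamma_n}$. For $0\le j\le n$,
$$
\frac\nu{h_j}\le G\nu^{\gamma_n}\,,\qquad h_j\le\frac{\nu^{1-4^n\gamma_n}}G=\frac{\nu^{\gamma_n}}G\le h_*\,,
$$
where we used $G\ge K\ge1/h_\Om$. One of the $n+1$ bands $I_K(h_0),\dots,I_K(h_n)$ is disjoint from $\mathcal S$. Apply Theorem \ref{T-Main} with the corresponding $h_j$.
\end{proof}

The set $\mathcal S$ may depend on $\nu$ in any way, and $M$ may grow like a small power of $1/\nu$. For instance, suppose that the normal velocity is concentrated, up to an error $O(\nu^\infty)$, on finitely many tangential scales $\nu^{\beta_1+o(1)},\dots,\nu^{\beta_n+o(1)}$. Then the inviscid limit holds, even if one of the exponents $\beta_i$ equals $1$. The next statement makes no assumption on the spectrum.

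\begin{Cor}\label{C-Loglog}
Assume that $\cE(0)\to0$ and that $\Delta(u_\nu,w)\ge\delta>0$ along a sequence $\nu\to0$. Then there exists $c>0$ such that, for all small $\nu$ in the sequence,
$$
\cA_K(h)\ge c\qquad\hbox{for every }h\in[\nu/c,c]\,.
$$
For each $M\ge1$, this applies to at least $\log_4\log(1/\nu)-O(1)$ bands, any two of which are separated by a factor larger than $M$.
\end{Cor}

\begin{proof}
The first assertion follows from (\ref{Main}) with $c=\min(h_\Om,\delta/4C)$, as soon as $C\cE(0)\le\delta/4$. For the second, take $B=G/c$ in (\ref{Heights}). Then $h_j\in[\nu/c,c]$ as long as $4^j\log B\le\log(cG/\nu)$, and (\ref{Sep}) gives the separation.
\end{proof}

\subsection{An unconditional limit}

A spectral gap can be imposed on the initial data by a discrete symmetry. There are then Leray solutions with the same symmetry, obtained by the usual Galerkin construction in the invariant subspace.

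\begin{Thm}\label{T-Per}
Let $m\ge1$ be an integer. Assume either that $\Om$ is the channel and $u$ has period $2\pi/m$ in each tangential variable, or that $\Om$ is the unit disk and $u$ is invariant under the rotation of angle $2\pi/m$. Then, for all $\lambda\in[0,\infty]$,
$$
\Delta(u,w)\le C\Big(\cE(0)+\sqrt\nu+\frac1{m^2\nu}\Big)\,.
$$
In particular, the inviscid limit holds if $\cE(0)\to0$ and $m\sqrt\nu\to\infty$.
\end{Thm}

\begin{proof}
The nonzero tangential frequencies of $V$ are at least $m$. Take
$$
h=\max\Big(\sqrt\nu,\frac{2K^2}{m^2\nu}\Big)\,,
$$
so that $I_K(h)\subset(0,m)$. If $h\le h_\Om$, then $\cA_K(h)=0$ and (\ref{Main}) applies. Otherwise use (\ref{Triv}).
\end{proof}

The period may be much larger than $\nu$, so these flows can contain eddies at Kato's scale and at many larger scales. Their perturbation need not be small in $L^\infty$, and the mean profile is not assumed to be stable.

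\section{Optimality of the Exponents}\label{S-Opt}

Take $\Om=\bT^2\times(0,1)$, $\lambda=\infty$ and $w=e_1$. The only test field used in the proof of Theorem \ref{T-Main} is then $(1-\theta'(y/h))e_1$, which depends on $x_3$ alone. Denote the mean over $\bT^2$ by an overline.

\begin{Def}
An averaged solution is a smooth divergence-free field on $[0,T]\times\overline\Om$ that vanishes on $\G$, satisfies the energy inequality, and solves
\be\label{Aver}
\d_t\overline{u_i}+\d_{x_3}\overline{u_iu_3}=\nu\d_{x_3}^2\overline{u_i}\,,\qquad i=1,2\,.
\ee
\end{Def}

Theorems \ref{T-Main} and \ref{T-n} hold for averaged solutions, with the same proofs. The following time-dependent version of Busse's construction \cite{Bus1,Bus2} shows that the rate $\nu^{\gamma_n}$ is optimal in this class.

\begin{Thm}\label{T-Opt}
There exist $c,C>0$, depending only on $T$, with the following property. Whenever $n\ge1$ and $\nu^{\gamma_n}\le c$, there is an averaged solution whose normal velocity contains only $n$ tangential frequencies, and such that
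$$
\cE(0)\le C\nu^{2\gamma_n}\,,\qquad\cE(T)\ge c\,\nu^{\gamma_n}\,.
$$
\end{Thm}

\begin{proof}
We construct $u$ for $0\le x_3\le\frac12$, equal to $e_1$ near $x_3=\frac12$, and extend it by reflection. All energies below refer to this half of the channel, per unit area. Write $X=x_2/\nu$ and $Y=x_3/\nu$.

\smallskip
\noindent
\emph{Parameters.} Fix a smooth nonincreasing function $\psi$ on $\bR_+$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\Theta=2T\int_0^\infty\psi'^2$. Let $\mu>0$ be a small number, to be chosen below, and define
$$
B:=\Big(\frac{\Theta\mu^5}{4^n\nu}\Big)^{\gamma_n},\qquad\tau:=\frac{\mu^3}B\,,\qquad H_j:=\frac{4^jB^{4^j}}{\mu^2}\quad(0\le j\le n)\,.
$$
Then
$$
\tau H_0=\mu\,,\qquad\nu H_n=\Theta\tau\,.
$$
For fixed $\mu$, the ratio $\tau/\nu^{\gamma_n}$ is bounded above and below, uniformly in $n$. We may therefore assume that $B$ is larger than any constant depending on $\mu$ and $T$. Until $\mu$ is chosen, the constants $C$ are independent of $\mu$, $n$ and $\nu$.

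\smallskip
\noindent
\emph{The mean flow.} Define $U_0$ by $U_0(0)=0$ and
$$
U_0'(Y)=\tau\big((1-b)\psi(Y/4H_0)+b\psi(\mu\tau Y)\big)\,.
$$
Here $b$ is chosen so that $U_0(\infty)=1$, that is,
$$
\big(4\mu(1-b)+b/\mu\big)\int_0^\infty\psi=1\,.
$$
For small $\mu$, this gives $0<b\le2\mu$. Hence $\int U_0'^2\,dY\le16\mu\tau$. Moreover $U_0'=\tau$ for $Y\le2H_0$, and $U_0=1$ for $Y\ge1/(\mu\tau)$, where $1/(\mu\tau)\le H_n/2$. Set
$$
U:=U_0(Y)+\frac t\Theta\psi'(Y/H_n)\,,\qquad\sigma:=\tau\psi(Y/H_n)-\d_YU\,.
$$
Since $\nu H_n=\Theta\tau$, one has
\be\label{MeanEq}
\d_tU=\d_{x_3}(\nu\d_{x_3}U+\sigma)\,.
\ee
The function $\sigma$ is supported in $2H_0\le Y\le H_n$. As $1/H_n\le\mu\tau$ for large $B$,
\be\label{SigmaBd}
|\sigma|+|Y\d_Y\sigma|+|\d_t\sigma|\le C\tau\,,\qquad\int(\d_YU)^2dY\le C\mu\tau\,.
\ee
Finally, $U_0=1$ on the support of $\d_tU$, so that for $t\le T$,
\be\label{MeanEn}
\frac d{dt}\int\tfrac12U^2dx_3=\tau\Big(-1+\frac t\Theta\int_0^\infty\psi'^2\Big)\le-\frac\tau2\,.
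\ee

\smallskip
\noindent
\emph{The fluctuations.} For $1\le j\le n$, put $\eps_j=\mu^24^{-j}$ and $P_j=B^{4^{j-1}}$. Then
$$
H_{j-1}=\frac{P_j}{4\eps_j}\,,\qquad H_j=\frac{P_j^4}{\eps_j}\,.
$$
Set $m_j=P_j^{3/2}/\eps_j$, and choose $k_j\in[\eps_jP_j^{-2},2\eps_jP_j^{-2}]$ so that $k_j/\nu$ is an integer. This is possible because
$$
\nu=\Theta\mu^3\eps_nP_n^{-4}/B\le\eps_jP_j^{-2}\,.
$$
The numbers $k_j$ are pairwise distinct. Introduce the cutoff functions
$$
\chi_j=\psi\Big(\frac Y{2H_j}\Big)-\psi\Big(\frac Y{2H_{j-1}}\Big)\,,\qquad\beta_j=\psi\Big(\frac Y{4H_j}\Big)-\psi\Big(\frac Y{H_{j-1}}\Big)\,.
$$
One has $\sum_j\chi_j=1$ on the support of $\sigma$, and $\beta_j=1$ on the support of $\chi_j$. Both $\chi_j$ and $\beta_j$ are supported in $[H_{j-1}/2,4H_j]$. With $r_j=Y/(Y+m_j)$, define
$$
a_j:=\sqrt\tau\,\beta_jr_j\,,\qquad\vartheta_j:=-\frac{2\sigma\chi_j}{\sqrt\tau\,r_j}\,,
$$
and
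$$
u:=\Big(U+\sum_j\vartheta_j\cos k_jX,\ -\sum_j\frac{a_j'}{k_j}\sin k_jX,\ \sum_ja_j\cos k_jX\Big)\,.
$$
This field is divergence-free and vanishes for $x_3=0$. It equals $e_1$ for $x_3\ge4\Theta\tau$, and $4\Theta\tau<\frac12$ for large $B$. By orthogonality,
$$
\overline{u_1}=U\,,\qquad\overline{u_2}=\overline{u_2u_3}=0\,,\qquad\overline{u_1u_3}=\tfrac12\sum_ja_j\vartheta_j=-\sigma\,.
$$
Thus (\ref{Aver}) follows from (\ref{MeanEq}).

\smallskip
\noindent
\emph{The energy inequality.} By (\ref{SigmaBd}),
$$
\ba
|a_j|+|Ya_j'|+|Y^2a_j''|&\le C\sqrt\tau\,\min(1,Y/m_j)\,,\\
|\vartheta_j|+|Y\d_Y\vartheta_j|+|\d_t\vartheta_j|&\le C\sqrt\tau\,(1+m_j/Y)\,.
\ea
$$
The dissipation rate of the $j$-th mode is therefore at most
$$
\ba
C\int\big(k_j^2a_j^2&+a_j'^2+k_j^{-2}a_j''^2+k_j^2\vartheta_j^2+(\d_Y\vartheta_j)^2\big)dY\\
&\le C\tau\Big(k_j^2H_j+\frac1{H_{j-1}}+\frac1{k_j^2m_j^2H_{j-1}}+\frac{k_j^2m_j^2}{H_{j-1}}+\frac{m_j^2}{H_{j-1}^3}\Big)\,.
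\ea
$$
Each of the five terms in parentheses is at most $C\eps_j$, and $\sum_j\eps_j\le\mu^2$. Together with (\ref{SigmaBd}), this bounds the total dissipation rate by $C\mu\tau$.

In the same way, the energy of the $j$-th mode and its time derivative are bounded by
$$
C\nu\tau\Big(H_j+\frac1{k_j^2H_{j-1}}+\frac{m_j^2}{H_{j-1}}\Big)\le C\nu\tau H_j\,.
$$
Their sum over $j$ is at most $C\nu\tau H_n\le C\tau^2$. In view of (\ref{MeanEn}), the time derivative of the energy plus the dissipation rate does not exceed
$$
-\tfrac12\tau+C\mu\tau+C\tau^2\,.
$$
This is negative once $\mu$ is chosen small enough, and the energy inequality follows.

\smallskip
\noindent
\emph{The distance to $e_1$.} At $t=0$, the mean flow differs from $1$ only for $x_3\le\nu/(\mu\tau)=\Theta/(\mu H_n)$. This length is at most $\tau^2$ for large $B$. Hence $\cE(0)\le C\tau^2$. At $t=T$, the region $H_n/2\le Y\le H_n$ contributes at least
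$$
\frac{\nu H_n}2\,\frac{T^2}{\Theta^2}\int_0^\infty\psi'^2=\frac{T\tau}4\,.
$$
Since $\tau$ is comparable to $\nu^{\gamma_n}$, the proof is complete.
\end{proof}

\section{Conclusion and final remarks}

The theorem of \cite{BGP} obtains the inviscid limit by making the friction at the wall small. Theorem \ref{T-Main} allows any friction. It relies instead on the fact that the momentum lost at the wall must cross every intermediate distance $h$, and that only the band $I_K(h)$ can carry it there. We close with a few observations.

\begin{itemize}
\item No regularity beyond the energy class is required of the Navier-Stokes solutions, and no bound on the pressure is used. The constants are independent of the slip coefficient.

\item By Corollary \ref{C-Loglog}, a counterexample cannot come from an asymptotic expansion with finitely many tangential scales. This remains true if the expansion includes a fully nonlinear layer of thickness $\nu$.

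\item The constants in Theorems \ref{T-n} and \ref{T-Opt} are uniform in $n$. For averaged solutions, the deviation therefore stops decaying with $\nu$ precisely when $n$ reaches $\log_4\log(1/\nu)-O(1)$.

\item The fields of Theorem \ref{T-Opt} are not claimed to solve the Navier-Stokes equations. They show that any improvement of our rates must use more than the energy inequality and the averaged momentum equation.
\end{itemize}

Whether the Navier-Stokes dynamics can sustain all the bands required by Corollary \ref{C-Loglog} remains open, and so does the optimality of the condition $\lambda\to0$. We have not treated the Boltzmann equation either. A kinetic version of Theorem \ref{T-Main} would need substitutes for (\ref{Korn}) and (\ref{Poinc}) in terms of the entropy production, valid for renormalized solutions with no bound on the density.

\end{document}
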